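\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Pair Creation and the Fermionic Projector]{A Lieb--Thirring Inequality for Pair Creation
and the Fermionic Projector in Electromagnetic Radiation Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pin}{\Pi^{\mathrm{in}}}
\newcommand{\Pout}{\Pi^{\mathrm{out}}}
\newcommand{\PFP}{\Pi^{\mathrm{FP}}}
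\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
We prove an inequality of Lieb--Thirring type for the Dirac field in an external electromagnetic
field in Minkowski space: averaged over the mass, the number of created pairs is bounded by a
space-time integral of the electric field. There is no restriction on the strength or the duration of the field,
and the average cannot be omitted. For fields with finite integral, and for all solutions of the vacuum
Maxwell equations with data in~$H^\infty$, we prove the strong mass oscillation property and show that for
almost every mass the incoming vacuum, the outgoing vacuum and the fermionic projector state are unitarily
equivalent. If the data are Schwartz functions, these three states are Hadamard states for almost every mass.
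\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A time-dependent external field deprives the Dirac field of its ground state, and it creates
pairs. Finster, Murro and R\"oken~\cite{FMR} showed that the fermionic projector of~\cite{FR}
nevertheless singles out a Hadamard state. They assume that the potential decays faster than~$|t|^{-2}$ and that
the time integral of its sup-norm is less than~$\sqrt2-1$, and they
expect that the decay hypothesis can be relaxed.

Integrability in time is a hypothesis shared by the neighboring literature.
It underlies the construction of asymptotic Hadamard states in~\cite{GS}, as well as the
standard proofs that only finitely many pairs are created~\cite{Ruijsenaars, Palmer, LM, DDMS}.
The recent explicit bound in~\cite[Proposition~1]{BFP} is exponential in a time integral of the potential.
This hypothesis excludes the most basic external fields. An electromagnetic wave of finite energy decays only
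like~$1/|t|$, and its energy does not decay at all. Herdegen~\cite[Section~3]{Herdegen} pointed out that such waves
violate the known criteria, and he asked whether the number of pairs is finite for them.

In this paper we develop a theory which does not need integrability in time. Its core is an
inequality which bounds the number of pairs, averaged over the mass, by the integral of a local
density. From it we obtain the asymptotic vacua, the mass oscillation property and
a distinguished Hadamard state for electromagnetic waves of any amplitude.
We now state the results.

\subsubsection*{\bf The Pair Creation Inequality}
We consider the Dirac equation
\begin{equation} \label{dirac}
(i \slashed{\partial} + \slashed{A} - m)\, \psi_m = 0
\end{equation}
with a smooth real potential~$A$, into which the charge has been absorbed.
We call the field {\em admissible} if~$\vec B$ is bounded and if~$t \mapsto \vec E(t)$ is a $C^2$-function
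with values in~$L^2 \cap L^\infty(\R^3)$ which is bounded together with its first two derivatives.
This assumption is qualitative, and it involves no decay in time.

Let~$\Hil_m$ be the Hilbert space of solutions of~\eqref{dirac}, with scalar product
$(\psi|\phi)_m = 2\pi \int \psi^\dagger \phi\, d^3x$. Let~$\Pi_m(t)$ be the projection onto those
solutions which at time~$t$ lie in the negative spectral subspace of the kinetic energy
\[ H_m(t) = \gamma^0 \vec\gamma\, \big({-i} \vec\nabla + \vec A(t) \big) + m \gamma^0 . \]
This definition is gauge covariant. We say that {\em the asymptotic vacua exist for~$m>M$} if the limits
\[ \Pin_m = \lim_{t \to -\infty} \Pi_m(t), \qquad \Pout_m = \lim_{t \to \infty} \Pi_m(t) \]
exist in the operator norm, in the sense of convergence in measure on every bounded interval of masses~$m>M$.
Let~$n_1, n_2, \ldots$ be the squared singular values of~$(1-\Pout_m)\, \Pin_m$. Then
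\[ N(m) = \sum_j n_j \qquad \text{and} \qquad \wp(m) = \prod_j (1-n_j) \]
are the expected number of pairs and the probability that no pair is created.
Clearly~$N \leq \log (1/\wp)$.

We fix once and for all an even function~$\eta \in C^\infty_0((-2,2))$ with~$0 \leq \eta \leq 1$
which equals one near~$[-1,1]$. For~$M>0$ we set
\[ \vec E_{>M} = \big(1-\eta(i\partial_t/M)\big) \vec E, \qquad
\A_M = \int_{\R^4} \Big( |\vec E|^4 + |\partial_t^2 \vec E_{>M}|^2 \Big) d^4x, \qquad
\nu = \Big( 1 + \frac{\|\vec B\|_\infty}{M^2} \Big)^{\frac32}. \]

\begin{Thm} \label{thmmain}
If the field is admissible and~$\A_M<\infty$, then the asymptotic vacua exist for~$m>M$, and
\begin{equation} \label{main}
\int_M^\infty \Big( \frac{m}{M}-1 \Big)^{\frac32} \log \frac{1}{\wp(m)}\; \frac{dm}{M}
\;\leq\; C\, \frac{\nu\, \A_M}{M^4}
\end{equation}
with a universal constant~$C$.
\end{Thm} \noindent
Applying this with~$M/2$ in place of~$M$ gives in particular
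\begin{equation} \label{simple}
\frac1M \int_M^{2M} N(m)\, dm \;\leq\; \frac{C\, \nu}{M^4} \int_{\R^4} \Big( |\vec E|^4 + |\partial_t^2 \vec E|^2 \Big)\, d^4x .
\end{equation}
Like the inequalities of Lieb and Thirring~\cite{LT}, this bound is invariant under scaling and linear in the
volume occupied by the field, which here is a volume in space-time. Neither spatial derivatives nor any decay
of the magnetic field are required.

Theorem~\ref{thmmain} covers electromagnetic waves with frequencies below~$M$.
To include all frequencies, we speak of a {\em radiation field} if the field tensor~$F$ and all its partial
derivatives lie in~$L^4(\R^4) \cap L^\infty(\R, L^2(\R^3))$, and if the current~$j^k = \partial_l F^{lk}$ and all its
partial derivatives lie in~$L^2(\R^4)$. By Strichartz's inequality~\cite{Strichartz}, every solution of the vacuum
Maxwell equations with data in~$H^\infty(\R^3)$ is a radiation field.

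\begin{Thm} \label{thmrad}
For a radiation field, the asymptotic vacua exist for~$m>0$, and the left side of~\eqref{main} is finite
for every~$M>0$. In particular, $N(m)<\infty$ and~$\wp(m)>0$ for almost every~$m$.
\end{Thm} \noindent
This answers Herdegen's question for almost every mass, when it is phrased in terms of the
asymptotic vacua instead of wave operators. The average over the mass in~\eqref{simple} is essential:

\begin{Thm} \label{thmsharp} \hspace*{1em}
\begin{itemize}
\item[(a)] For every~$m>0$ there are admissible fields with~$|\vec B| \leq 1$ and~$\vec E \in C^\infty_0(\R^4)$
for which the integral on the right of~\eqref{simple} is arbitrarily small and~$N(m)$ is arbitrarily large.
\item[(b)] There is an admissible field for which this integral is finite, but~$\Pi_m(t)$ has no norm limit
as~$t \to \infty$ for a dense $G_\delta$-set of masses.
\end{itemize}
\end{Thm}

\subsubsection*{\bf The Mass Oscillation Property}
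Let~$I \subset (M, \infty)$ be a bounded open interval. As in~\cite{FR, FMR}, let~$\Hil^\infty$ be the space of
families~$\psi=(\psi_m)_{m \in I}$ of solutions which are smooth in all variables, spatially compact and
compactly supported in~$m$, and let~$\p \psi = \int_I \psi_m\, dm$. The strong mass oscillation property
states that the space-time integral of~$\overline{\p\psi}\, \p\phi$ is bounded by a constant
times~$\int_I \|\psi_m\|_m \|\phi_m\|_m\, dm$.

\begin{Thm} \label{thmmop}
Under the assumptions of Theorem~\ref{thmmain} or~\ref{thmrad}, for all~$\psi, \phi \in \Hil^\infty$,
\[ \lim_{t_\pm \to \pm\infty} \int_{t_-}^{t_+} \!\!\int_{\R^3} \overline{\p\psi}\: \p\phi\; d^3x\, dt
= \int_I (\psi_m \,|\, \Sig_m \phi_m)_m\, dm, \qquad \Sig_m = 1 - \Pin_m - \Pout_m . \]
Thus the strong mass oscillation property holds with constant one, the time integral being
taken as an improper integral.
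\end{Thm} \noindent
This formula defines the {\em fermionic signature operator}~$\Sig_m$ for almost every~$m>M$.
That it interpolates between the two asymptotic frequency splittings was first seen in
de Sitter space~\cite[Section~6]{FR}.

\subsubsection*{\bf The Fermionic Projector and Hadamard States}
Every orthogonal projection on~$\Hil_m$ defines a pure quasi-free state of the Dirac field
(see~\cite{Araki} and~\cite[Section~6]{FMR}). The {\em fermionic projector state} belongs to
$\PFP_m = \chi_{(-\infty,0)}(\Sig_m)$.

\begin{Thm} \label{thmstate}
Under the assumptions of Theorem~\ref{thmmain} or~\ref{thmrad}, the following holds for almost every~$m>M$.
\begin{itemize}
\item[(a)] The operator~$\Sig_m$ is invertible, $\Tr (1-\Sig_m^2) = 2 N(m)$ and~$\det |\Sig_m| = \wp(m)$.
\item[(b)] The states of~$\Pin_m$, $\Pout_m$ and~$\PFP_m$ are unitarily equivalent.
\item[(c)] Among all orthogonal projections~$\Pi$, the sum~$\|\Pi-\Pin_m\|_2^2 + \|\Pi-\Pout_m\|_2^2$ of the
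numbers of incoming and outgoing particles is minimized by~$\PFP_m$ only.
\end{itemize}
\end{Thm} \noindent
Here~$\|.\|_2$ is the Hilbert--Schmidt norm.
By~(a), the bound~\eqref{main} is a spectral inequality for~$\Sig_m$. It yields the spectral gap which in~\cite{FMR}
comes from the smallness of the potential.

\begin{Thm} \label{thmhad}
Assume that a radiation field satisfies, for every multi-index~$\alpha$,
\begin{equation} \label{decay}
\|\partial^\alpha F(t)\|_{L^\infty(\R^3)} + \|\partial^\alpha j(t)\|_{L^2(\R^3)} \leq \frac{C_\alpha}{1+|t|} .
\end{equation}
Then for almost every~$m>0$ the states of~$\Pin_m$, $\Pout_m$ and~$\PFP_m$ are Hadamard states.
\end{Thm} \noindent
Condition~\eqref{decay} holds for every vacuum solution with Schwartz data. We do not claim the Hadamard
property without it. We also note that~\cite{FMR} allows general matrix potentials without spatial decay
and treats every mass, so that its theorems are not special cases of ours.

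We close with the method and its origins. For~$\im m<0$, pairs are damped after their creation;
this is the complex form of mass oscillation. We bound the renormalized vacuum amplitude from above for complex~$m$
and deduce a lower bound for real~$m$ by subharmonicity. The second step belongs to the tradition of trace formulas
for square integrable potentials~\cite{DK}. The closest earlier work is by Denisov~\cite{Denisov}, whose
argument for minors we adapt in Proposition~\ref{prptrace}. He treats systems~$\dot X = i(k \Lambda + V(t)) X$
with symmetric, square integrable~$V$, for which the upper bound follows from dissipativity.
In our problem the coupling is not Hilbert--Schmidt, it is not symmetric for complex~$m$, and the damping vanishes at
high energy. The main new step is the upper bound of Proposition~\ref{prpupper}, in which
the Pauli principle takes the place of a smallness assumption. It enters through the quadratic relations for
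projections known from~\cite{BBHS}. Removing the non-resonant part of the coupling, as we do
in Section~\ref{secpol}, is in the spirit of~\cite{LM}.

\section{Preliminaries}
\subsection{The Dirac Hamiltonian}
We use the gauge~$A^0=0$ and identify each~$\Hil_m$, through the values at~$t=0$, with~$\K \oplus \K$,
where~$\K = L^2(\R^3, \C^2)$. Then~\eqref{dirac} reads~$i \partial_t \psi = H_m \psi$ with
\[ H_m = \begin{pmatrix} m & d \\ d & -m \end{pmatrix}, \qquad d = \vec\sigma\, (-i \vec\nabla + \vec A),
\qquad \E := \partial_t d = -\vec\sigma \vec E . \]
All powers of~$d(t)$ are essentially self-adjoint on~$C^\infty_0$ (see~\cite{Chernoff}). Since~$d(t)-d(0)$ is bounded
and continuously differentiable in norm, the time evolution exists for all complex~$m$, is entire in~$m$
and preserves the domain of~$H_m$. Its perturbations by bounded terms are defined by the Dyson series.

We write~$\|.\|_p$ both for Schatten norms and for the norms of~$L^p(\R^3)$; for trace ideals and determinants
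we refer to~\cite{Simon}. We set~$\jb{\lambda} = (1+\lambda^2)^{1/2}$.
For a family of operators~$T(m)$ we put~$T^\sharp(m) = T(\bar m)^*$.

\subsection{Operator Integrals}
We choose the unit of mass such that~$M \leq 1$. The letter~$\kappa$ stands for~$i \partial_t$.
Let~$\W$ be the Banach algebra of those multipliers~$c(\kappa)$ which act as the convolution in time with a
measure~$\mu$ of finite norm
\[ \|\mu\| = \int (1+M|\tau|)\, d|\mu|(\tau) . \]
For~$\lambda = (\lambda_0, \ldots, \lambda_n)$ with~$n=1$ or~$2$, let~$L_1 \geq L_2$ be the two largest of the
numbers~$\jb{\lambda_i}$. The class~$S^{a,b}$ consists of the smooth $\W$-valued functions with
\[ \|\partial^\alpha \phi(\lambda)\|_\W \leq C_\alpha\, L_1^a\, L_2^b\, \prod\nolimits_i \jb{\lambda_i}^{-\alpha_i}, \]
and~$S^a = S^{a,0}$. For a product~$\phi = g_0(\lambda_0)\, g_1(\lambda_1)\, c(\kappa)$ and a bounded
matrix-valued function~$f$ on~$\R^4$ we set
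\[ \phi[f](t) = g_0\big(d(t)\big)\; \big(c(\kappa) f\big)(t)\; g_1\big(d(t)\big) . \]
For~$n=2$ we define~$\phi[f_1,f_2] = g_0(d)\, f_1\, g_1(d)\, f_2\, g_2(d)$ in the same way, with~$c(\kappa)$
acting on a specified one of the two functions. General symbols are superpositions of products, and the
result does not depend on the representation (see~\cite{BS, Peller}). The next two lemmas are proved in
Appendix~\ref{app}.

\begin{Lemma} \label{lemmaint}
Let~$\phi \in S^{a,b}$ and~$2 \leq p \leq \infty$, with~$a<0$ and~$a+b+3/p<0$. There is a positive
measure~$\mu$, whose norm is bounded by a seminorm of~$\phi$, such that at every time
\[ \|\phi[f]\|_p \leq \nu^{\frac1p}\, \big( \mu * \|f\|_p \big), \qquad
\|\phi[f_1,f_2]\|_p \leq \nu^{\frac1p}\, \|f_1\|_{2p}\; \big( \mu * \|f_2\|_{2p} \big) \]
for~$n=1$ and~$n=2$, respectively (with~$f_1, f_2$ exchanged on the right if~$\kappa$ acts on~$f_1$).
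If~$n=1$ and~$\phi \in S^{-1}$ is independent of~$\kappa$, then for~$\Lambda \geq 2$ also
\begin{equation} \label{order0}
\big\| \jb{d}^{\frac12} \phi[f] \jb{d}^{\frac12} \big\| \leq C \|f\|_\infty, \qquad
\big\| \chi_{[\Lambda, \infty)}(|d|)\, \phi[f] \big\| \leq C \|f\|_\infty \frac{\log \Lambda}{\Lambda} .
\end{equation}
\end{Lemma}

\begin{Lemma} \label{lemmadiff} \hspace*{1em}
\begin{itemize}
\item[(a)] If~$|g^{(l)}(\lambda)| \leq C_l \jb{\lambda}^{-l}$ for all~$l$, then
$\phi = (g(\lambda_0)-g(\lambda_1))/(\lambda_0-\lambda_1)$ lies in~$S^{-1}$, and~$\partial_t\, g(d) = \phi[\E]$.
\item[(b)] If~$n=1$ and~$\phi \in S^a$ with~$a \leq -1$, then
$\partial_t\, \phi[f] = \phi[\partial_t f] + \phi'[\E,f] + \phi''[f,\E]$ with~$\phi', \phi'' \in S^{-1,a}$.
If in addition~$\phi_1 \in S^{-1}$ is independent of~$\kappa$, then the products~$\phi_1[\E]\, \phi[f]$
and~$\phi[f]\, \phi_1[\E]$ have symbols in~$S^{-1,a}$.
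\end{itemize}
\end{Lemma}

\subsection{The Foldy--Wouthuysen Frame for Complex Mass}
We let~$m$ vary in the sector
\[ \Sigma = \{ M + s e^{i \varphi} \,:\, s \geq 0,\ |\varphi| \leq 2\pi/5 \} . \]
Holomorphic on~$\Sigma$ will mean continuous on~$\Sigma$ and holomorphic in its interior. We set
\begin{gather*}
\omega(\lambda) = \sqrt{\lambda^2+m^2}, \qquad \theta(\lambda) = \int_0^\lambda \frac{m\, ds}{s^2+m^2}, \\
\Omega = \omega(\lambda_0)+\omega(\lambda_1), \qquad \Delta = \theta(\lambda_0)-\theta(\lambda_1) .
\end{gather*}
Then~$\re \omega \geq \re m \geq M$, $\cos\theta = m/\omega$ and~$\sin\theta = \lambda/\omega$.
In units where~$|m|=1$, both~$|\omega|$ and~$\re \omega$ are comparable to~$\jb{\lambda}$, and all
symbol estimates in this subsection are uniform in~$m \in \Sigma$.

The operator
\[ W = \begin{pmatrix} \cos (\theta/2) & \sin (\theta/2) \\ -\sin (\theta/2) & \cos (\theta/2) \end{pmatrix} \Big|_{\lambda = d} \]
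is bounded with bounded inverse, is unitary for real~$m$, and satisfies
$W H_m W^{-1} = \omega(d) \oplus (-\omega(d))$. Lemma~\ref{lemmadiff}~(a) gives~$i \dot W W^{-1}$, and we find that
$\Psi = W\psi$ solves
\begin{equation} \label{FW}
i \partial_t \Psi = \mathbb{H}\, \Psi, \qquad \mathbb{H} = \begin{pmatrix} h_+ & k \\ k^\sharp & h_- \end{pmatrix},
\qquad h_\pm = \pm \omega(d) + b,
\end{equation}
where~$k = \mathsf{k}_0[\E]$ and~$b = b^\sharp = \mathsf{b}[\E]$ have the symbols
\[ \mathsf{k}_0 = i\, \frac{\sin (\Delta/2)}{\lambda_0-\lambda_1} \in S^{-1}, \qquad
\mathsf{b} = i\, \frac{\cos (\Delta/2)-1}{\lambda_0-\lambda_1} \in S^{-1} . \]
Since~$\partial_m \theta = -\lambda/\omega^2$, we have
$\partial_m \mathsf{b} = -\frac12 \mathsf{k}_0\, \partial_m \Delta \in S^{-1,-1}$. Integrating from~$\bar m$ to~$m$ gives
\begin{equation} \label{imb}
\im b = (\im m)\, b', \qquad b' = \mathsf{b}'[\E], \qquad \mathsf{b}' \in S^{-1,-1} .
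\end{equation}

The operator~$k$ is in general not Hilbert--Schmidt. From now on we therefore let
\[ k = \mathsf{k}_\varepsilon[\E], \qquad \mathsf{k}_\varepsilon = \frac{\mathsf{k}_0}{1+\varepsilon\, \Omega/m},
\qquad 0 \leq \varepsilon \leq 1 . \]
As~$\re (\Omega/m)>0$, these symbols are bounded in~$S^{-1}$, depend continuously on~$\varepsilon$
in~$S^{-7/8}$, and lie in~$S^{-2}$ if~$\varepsilon>0$.

\section{The Polarization of the Dirac Sea} \label{secpol}
Most of the coupling~$k$ polarizes the sea without creating real pairs. We separate this part by solving
approximately the equation~$\LL X = k$, where
\[ \LL X := i \partial_t X - h_+ X + X h_- . \]
We use the weight~$G = (1+d^2/|m|^2)^{-1/2}$ and the notation~$\breve T = G^{-1/2}\, T\, G^{-1/2}$.

\begin{Prp} \label{prppol}
Under the assumptions of Theorem~\ref{thmmain} or~\ref{thmrad}, there are operators~$X(t)$ and~$r(t)$,
holomorphic in~$m \in \Sigma$ and depending on~$\varepsilon$, such that
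\begin{equation} \label{LX}
\LL X = k + r .
\end{equation}
Let~$\rho(t)$ be the sum of the values at~$m$ and at~$\bar m$ of
\[ |m| \big( \|\breve X\|_4^4 + \|\breve b'\|_4^4 \big) + |m|^{-3} \|k\|_4^4 + |m|^{-1} \|\breve r\|_2^2 . \]
Then the following holds, uniformly in~$\varepsilon$.
\begin{itemize}
\item[(a)] $\int \rho\, dt \leq K |m|^{-4}$. In the case of Theorem~\ref{thmmain}, $K = C \nu \A_M$ with a universal~$C$.
\item[(b)] Locally uniformly in~$m$, the norms~$\|\breve k\|$ and~$\|dX\|$ are bounded in~$t$, and
\[ \int_{|t|>T} \rho\, dt + \sup_{|t|>T} \big( \|k\| + \|\breve X\| + \|\breve b'\| \big) \longrightarrow 0
\qquad \text{as~$T \to \infty$.} \]
\item[(c)] With a constant depending on the field, but not on~$t$ and~$m$,
\[ |m| \big( \|k\|+\|b\| \big) + |m|^2 \|X\| + |m|^{\frac12} \|X\|_2 + |m|^{\frac32} \|r\|_2 \leq C . \]
\item[(d)] Under the assumptions of Theorem~\ref{thmhad}, $\rho \leq C |m|^{-4} \jb{t}^{-2}$
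and~$\|k\|+\|X\| \leq C \jb{t}^{-1}$.
\end{itemize}
For fixed~$\varepsilon>0$, the operators~$k$, $\partial_t X$, $dX$ and~$Xd$ are bounded in the Hilbert--Schmidt norm,
locally uniformly in~$m$.
\end{Prp}

\subsection{Proof for Fields with Finite~$\A_M$} \label{secfinite}
We work in units where~$|m|=1$. We choose~$X = \mathsf{x}[\E]$ with~$\mathsf{x} = \mathsf{k}_\varepsilon \mathsf{g}$ and
\begin{equation} \label{gdef}
\mathsf{g} = \frac{\chi}{\kappa-\Omega} - (1-\chi)\, \frac{\kappa+\Omega}{\kappa^2+\Omega^2}, \qquad \chi = \eta(\kappa/M) .
\end{equation}
The multipliers~$(1 \pm i\kappa/\Omega)^{-1}$ are convolutions with~$\Omega e^{-\Omega|\tau|}$ on a half line, so
they are uniformly bounded in~$\W$. The same is true of~$\chi\, (1-\kappa/\Omega)^{-l}$ for each~$l$,
because~$|\Omega| \geq 2M$ and~$\eta$ is supported in~$(-2,2)$. The function~$\Omega \mathsf{g}$
and its images under the powers of~$\Omega\, \partial_\Omega$ are polynomials in these multipliers.
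Hence~$\mathsf{g} \in S^{-1}$ and~$\mathsf{x} \in S^{-2}$, with universal bounds. From
\[ (\kappa-\Omega)\, \mathsf{g} = 1 - (1-\chi)\, \frac{2\kappa^2}{\kappa^2+\Omega^2} \]
and Lemma~\ref{lemmadiff}~(b) we obtain~\eqref{LX} with~$r=r_1+r_2$ and
\begin{equation} \label{r12}
r_1 = \frac{2\, (1-\chi)\, \mathsf{k}_\varepsilon}{\kappa^2+\Omega^2}\, [\partial_t^2 \E], \qquad
r_2 = i \mathsf{x}'[\E,\E] + i \mathsf{x}''[\E,\E] - bX + Xb .
\end{equation}
In~$r_1$ we combine~$1-\chi$ with~$\E$ to form~$\E_{>M}$.
Passing from~$T$ to~$\breve T$ raises both indices of the symbol class by~$1/2$.
Thus Lemma~\ref{lemmaint} applies in each of the following cases:
\[ \renewcommand{\arraystretch}{1.3} \begin{array}{c|ccccc}
\text{operator} & k & \breve X & \breve b' & \breve r_1 & \breve r_2 \\ \hline
\text{argument} & \E & \E & \E & \partial_t^2 \E_{>M} & \E, \E \\
\text{class} & S^{-1,0} & S^{-\frac32, \frac12} & S^{-\frac12, -\frac12} & S^{-\frac52, \frac12} & S^{-\frac12, -\frac32} \\
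p & 4 & 4 & 4 & 2 & 2
\end{array} \]
Young's inequality gives~$\int \rho\, dt \leq C \nu \A_M$. The left side is dimensionless, and~$\A_M$ has the
dimension of a fourth power of the mass. This proves~(a).

The function~$\|\vec E(t)\|_4$ is Lipschitz and lies in~$L^4(\R)$, so it tends to zero at infinity.
This gives the limit in~(b) for fixed~$m$ and~$\varepsilon$. The hypotheses of Lemma~\ref{lemmaint} remain true if
the order of~$\mathsf{k}_\varepsilon$ is raised by~$1/8$. In the larger classes the symbols are continuous
in~$(m, \varepsilon)$, so the limit is uniform on compact sets. The bound on~$\breve k$ is~\eqref{order0},
and~$dX$ has a symbol in~$S^{-1}$.

For~(c) we use Lemma~\ref{lemmaint} with~$p=\infty$ and~$p=2$. Passing to the units~$|m|=1$
multiplies~$\|\vec E\|_\infty$ by~$|m|^{-2}$, $\|\vec E\|_2$ by~$|m|^{-1/2}$, and both~$\|\vec E\|_4^2$
and~$\|\partial_t^2 \vec E\|_2$ by~$|m|^{-5/2}$. The operators~$k$, $b$ and~$r$ have the dimension of a mass,
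and~$X$ is dimensionless. This gives~(c). The last statement holds because for~$\varepsilon>0$ all symbols
involved lie in~$S^{-2}$ or~$S^{-1,-2}$. \qed

\subsection{Proof for Radiation Fields}
A single photon cannot create a pair, by conservation of momentum. In a magnetic field this remains true up
to an error which is linear in~$\vec B$. In this subsection we use units where~$M=1$.

\begin{Lemma} \label{lemmamom}
Let~$\phi(\lambda_0, \lambda_1, \kappa)$ be smooth and supported in the set
$(|\lambda_0|+|\lambda_1|)^2+1 \leq \kappa^2 \leq \Lambda^2$. Then at every time
\[ \|\phi[f]\|_2 \leq \mu * \|\Box f\|_2 + \|\vec B\|_{W^{1,4}} \big( \mu * \|f\|_{W^{1,4}} \big) \]
with~$\|\mu\| \leq C \Lambda^l \|\phi\|_{C^l}$ for a universal~$l$.
\end{Lemma}
\begin{proof}
Let~$\phi^0[f]$ be the operator obtained on replacing~$d$ by~$d_0 = -i \vec\sigma \vec\nabla$. In momentum
space, it involves the Fourier transform~$\hat f(\kappa, \vec\xi\,)$ only where
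$|\vec\xi\,| \leq |\lambda_0|+|\lambda_1|$, hence only where~$|\vec\xi\,|^2+1 \leq \kappa^2 \leq \Lambda^2$.
There we can divide by the symbol of~$\Box$, using a smooth cutoff. By Lemma~\ref{lemmaint} for~$A=0$,
the norm~$\|\phi^0[f]\|_2$ is bounded by the first term.

We compute the Hilbert--Schmidt norm column by column, $\|T\|_2^2 = \int \|T \delta_x\|^2\, d^3x$.
For the column at~$x \in \R^3$ we may use the gauge in which
\[ d = d_x := d_0 + a_x, \qquad a_x(x+y) = \vec\sigma \cdot \int_0^1 s\, \vec B(x+sy) \times y\; ds . \]
Put~$f^\star(x) = \sup_y \jb{y}^{-1} |f(x+y)|$. Sobolev's inequality on unit balls gives
$\|f^\star\|_4 \leq C \|f\|_{W^{1,4}}$, and~$|a_x(x+y)| \leq |y| \jb{y} B^\star(x)$.
Let~$L^2_n$ be the $L^2$-space with weight~$\jb{y}^n$. By finite propagation speed, $e^{isd_x}$ and~$e^{isd_0}$
have norm at most~$C \jb{s}^n$ on it. For~$g \in C^\infty_0(\R)$, Fourier inversion and Duhamel's formula
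show that~$g(d_x)$ is bounded on~$L^2_n$ and that
\begin{equation} \label{duh}
\|g(d_x)-g(d_0)\|_{L^2_{n+2} \to L^2_n} \leq C_g\, B^\star(x),
\end{equation}
where~$C_g$ denotes a Schwartz seminorm of~$g$. Write~$\delta_x = d_0^2 u + u'$, where~$u$ is~$1/(4\pi|y|)$ times a
cutoff and~$u' \in C^\infty_0$. Then
\[ \delta_x = d_x^2 u + u' - d_x (a_x u) - a_x d_0 u, \]
and the functions~$a_x u$ and~$a_x d_0 u$ have compact support and $L^2$-norm at most~$C B^\star(x)$.
Hence~\eqref{duh} implies~$\|(g(d_x)-g(d_0))\, \delta_x\|_{L^2_n} \leq C_g B^\star(x)$. It follows that
\[ \big\| \big( g_0(d_x)\, f\, g_1(d_x) - g_0(d_0)\, f\, g_1(d_0) \big)\, \delta_x \big\|
\leq C_{g_0} C_{g_1}\, f^\star(x)\, B^\star(x) . \]
We expand~$\phi$ into products by Fourier inversion in~$\lambda_0$ and~$\lambda_1$, and take the $L^2$-norm in~$x$.
This gives the second term.
\end{proof}

Let~$\Omega_*$ be the value of~$\Omega$ at~$m=1/2$. We use~\eqref{gdef} with a new cutoff~$\chi$, a smooth function
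of~$\kappa^2-\Omega_*^2$ which equals one on~$(-\infty,0]$ and zero on~$[1,\infty)$. Then~\eqref{r12} still holds, and
\[ \mathsf{g} = -\frac{\kappa+\Omega}{\kappa^2+\Omega^2} + \mathsf{g}_1, \qquad
\mathsf{g}_1 = \frac{2 \kappa^2 \chi}{(\kappa-\Omega)(\kappa^2+\Omega^2)} . \]
The operators~$k$ and~$b'$, and the contributions of the first summand to~$X$ and~$r_2$, are estimated as in
Section~\ref{secfinite}.

On the support of~$\chi$ we have~$|\Omega-\kappa| \geq 1/(2|\Omega|)$. To see this, note that
$\partial \Omega^2/\partial m^2 \geq 4$ for real~$m$. If~$\re m^2 \geq 3/4$, then~$\re \omega \geq (\lambda^2+3/4)^{1/2}$,
and so~$(\re \Omega)^2 \geq \Omega_*^2+2 \geq \kappa^2+1$. Otherwise~$\re m \geq 1$ forces~$|\im m^2| \geq 1$, and so
$|\im \Omega| \geq 1/(2|\Omega|)$. As a consequence, $|\Omega| \leq C \jb{\kappa}^2 |\Omega-\kappa|$.

We split the symbols dyadically into pieces with~$\jb{\kappa} \sim \Lambda$. Powers of~$\Lambda$ are harmless,
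because they can be traded for time derivatives of~$\E$. Since~$|\Omega| \sim L_1+|m|$,
the pieces of~$\mathsf{k}_\varepsilon \mathsf{g}_1$ are of size~$|\Omega|^{-4} \leq C |m|^{-2} L_1^{-2}$
in the sense of symbols, up to such powers. Moreover, $G^{-1} \leq \jb{d}$, and~$\mathsf{b}$ is bounded in~$S^{-1}$ also in the
present units. Hence the table in Section~\ref{secfinite} applies to the contributions of~$\mathsf{g}_1$ to~$\breve X$
and~$\breve r_2$, with an additional factor~$|m|^{-2}$. Finally, the pieces of the symbol of~$\breve r_1$ are~$O(|m|^{-3})$,
and they are supported where~$\kappa^2 \geq \Omega_*^2 \geq (|\lambda_0|+|\lambda_1|)^2+1$.
We apply Lemma~\ref{lemmamom} to them, noting that~$\Box \vec E$ is a combination of derivatives of~$j$.
The new terms contribute~$O(|m|^{-5})$ to~$\int \rho\, dt$ and~$O(|m|^{-2})$ to~$\|X\|_2$ and~$\|r\|_2$,
and they depend continuously on~$(m, \varepsilon)$. This proves~(a)--(c) and the last statement.

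Under~\eqref{decay}, the $L^4$-norms of all derivatives of~$F(t)$ are~$O(\jb{t}^{-1/2})$. Convolution with our
measures~$\mu$ preserves the decay rates~$\jb{t}^{-1/2}$ and~$\jb{t}^{-1}$. This gives~(d). \qed

\section{The Pair Creation Inequality}
\subsection{The Renormalized Vacuum Amplitude} \label{secamp}
We fix~$\varepsilon \in (0,1]$ and times~$t_\pm$ with~$t_+-t_- \geq 4/M$. We choose~$\zeta \in C^\infty_0((t_-,t_+))$
with~$0 \leq \zeta \leq 1$ and~$|\dot\zeta| \leq M$ which equals one at distance at least~$2/M$ from~$t_\pm$, and we make
the replacements
\[ X \to \zeta X, \qquad r \to \zeta r, \qquad k \to \zeta k + i \dot\zeta X . \]
They preserve~\eqref{LX} and, up to a numerical factor, all bounds of Proposition~\ref{prppol}.
From now on the letters denote the new operators. We set
\[ \varrho(m) = \int_{t_-}^{t_+} \rho\, dt, \qquad
\tn{T}_p = \Big( \int_{t_-}^{t_+} \|T(t)\|_p^p\, dt \Big)^{\frac1p} . \]
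Let~$U(t)$ be the evolution from~$t_-$ to~$t$ of the system~\eqref{FW} with the new~$k$, and let~$V_\pm(t)$ be
the evolutions generated by~$h_\pm$. We write~$U=U(t_+)$, and we denote by~$\hat U$ the same operator for the
original system, without cutoffs. For real~$m$, Duhamel's formula gives
\begin{equation} \label{compare}
\limsup_{\varepsilon \to 0} \|U-\hat U\| \leq C \sup \big\{ \|k\|+\|X\| \,:\, |t-t_\pm| \leq 2/M,\ 0 \leq \varepsilon \leq 1 \big\},
\end{equation}
locally uniformly in~$m$, with the operators before the replacement on the right.
The right side tends to zero as~$|t_\pm| \to \infty$.

In the computations below we pass tacitly to the interaction picture with respect to the unitary
evolution~$V_+ \oplus V_-$ at the mass~$M$. Then~$h_\pm$ are bounded, $X$ is Lipschitz in the Hilbert--Schmidt norm,
and~\eqref{LX} keeps its form. All estimates involve only~$\im h_\pm$ and unitarily invariant norms.

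By the Dyson series, $Y_+ = U_{+-} V_-^{-1}$ is Hilbert--Schmidt, and~$Y_- = U_{--} V_-^{-1}$ differs from the
identity by a trace class operator. We define
\begin{gather*}
\Phi = \int \Tr \big( X^\sharp k - r^\sharp X \big)\, dt, \qquad f = e^{i\Phi} \det Y_-(t_+), \\
R = f\, \big( U_{++} - U_{+-} U_{--}^{-1} U_{-+} \big) .
\end{gather*}
These functions are holomorphic on~$\Sigma$, because~$\det (Y_-)\, Y_-^{-1}$ is entire in~$Y_-$.
For real~$m$, the number~$\Phi = \int \Tr (X^* k + k^* X - (\LL X)^* X)\, dt$ is real, as~$\LL$ is then symmetric. Hence
\begin{equation} \label{real}
|f|^2 = \det \big( 1-U_{+-}^* U_{+-} \big) \quad \text{and} \quad R\, U_{++}^* = f \qquad \text{for real~$m$.}
\end{equation}
The adjoint of~\eqref{LX} reads
\begin{equation} \label{Ladj}
-i \partial_t X^\sharp - X^\sharp h_+ + h_- X^\sharp = k^\sharp + r^\sharp .
\end{equation}
Integrating by parts, we obtain for every Lipschitz family~$z(t)$ of Hilbert--Schmidt operators
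\begin{equation} \label{parts}
\int \Tr (k^\sharp z)\, dt = \Phi + \int \Tr \Big( X^\sharp (\LL z - k) - r^\sharp (z-X) \Big)\, dt .
\end{equation}

\subsection{An Upper Bound for Complex Mass}
\begin{Prp} \label{prpupper}
For~$m \in \Sigma$ with~$\im m<0$,
\[ \max \big( \log |f|, \log \|R\| \big) \leq C\, \frac{|m|}{|\im m|}\, \varrho(m) \]
with a universal constant~$C$. For real~$m$, $\|R\| \leq 1$.
\end{Prp}
\begin{proof}
{\em Volumes.} Let~$Y = \binom{Y_+}{Y_-}$ and~$v(t) = \det (Y^*Y)^{1/2}$. Then~$v(t_-)=1$ and~$|\det Y_-| \leq v$.
We write the orthogonal projection onto the range of~$Y$ as
\[ Q = Y (Y^*Y)^{-1} Y^* = \begin{pmatrix} q_+ & z \\ z^* & 1-q_- \end{pmatrix} . \]
Here~$z$ is Hilbert--Schmidt and~$q_\pm$ are trace class. From~$i \dot Y = \mathbb{H} Y - Y h_-$ we get
\begin{align}
\partial_t \log v &= \im \Tr \big( h_+ q_+ - h_- q_- + k z^* + k^\sharp z \big), \label{vdot} \\
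i \dot Q &= (1-Q)\, \mathbb{H}\, Q - Q\, \mathbb{H}^* (1-Q) . \label{Qdot}
\end{align}

To treat~$R$, we add one particle. For a unit vector~$u_0 \in \K$, let~$\xi = (1-Q)\, U(t) \binom{u_0}{0}$.
Since~$i \dot\xi - \mathbb{H} \xi$ lies in the range of~$Q$, we have
$\frac12 \partial_t \|\xi\|^2 = \im \langle \xi, \mathbb{H} \xi \rangle$. Therefore~\eqref{vdot} and~\eqref{Qdot} also hold
if~$v$ is replaced by~$v \|\xi\|$ and the projection onto~$\C\xi$ is added to~$Q$.
Suppose that~$f \neq 0$, and put~$Z = Y_+ Y_-^{-1}$ and~$u = R u_0/f$. At~$t=t_+$, the vector~$\xi$ is the
component of~$\binom{u}{0}$ orthogonal to the graph of~$Z$. Hence
\[ v^2 \|\xi\|^2 = |\det Y_-|^2\, \det (1+Z^*Z)\, \langle u, (1+ZZ^*)^{-1} u \rangle \geq |\det Y_-|^2\, \|u\|^2 . \]
Thus~$\|R u_0\| \leq e^{-\im \Phi} v \|\xi\|$, and by continuity in~$Y_-$ this also holds if~$f=0$.
For real~$m$ the right side equals one. It remains to bound~$\log v(t_+) - \im \Phi$, using only~\eqref{vdot} and~\eqref{Qdot}.

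{\em An identity.} The relation~$Q^2=Q$ says that
\begin{equation} \label{pauli}
q_+ = q_+^2 + zz^*, \qquad q_- = q_-^2 + z^*z, \qquad \|q_\pm\|, \|z\| \leq 1 .
\end{equation}
The upper right block of~\eqref{Qdot} is~$\LL z = k + \NN$, where
\begin{align*}
\NN &= -q_+ (h_+-h_+^*)\, z + z\, (h_--h_-^*)\, q_- \\
&\quad - q_+ k - k q_- + q_+ (k-k^{\sharp*})\, q_- - z\, (k^\sharp-k^*)\, z .
\end{align*}
Let~$w = z-X$, so that~$\LL w = \NN - r$. Then
\begin{align*}
\tfrac12 \partial_t \|z\|_2^2 &= \im \Tr z^* (h_+ z - z h_- + k + \NN), \\
\tfrac12 \partial_t \|w\|_2^2 &= \im \Tr w^* (h_+ w - w h_- - r + \NN) .
\end{align*}
The time integrals of these two lines agree, because~$X(t_\pm)=0$. We insert~\eqref{pauli} into~\eqref{vdot},
use this observation for the term~$\Tr z^*(h_+ z - z h_- + k)$, and use~\eqref{parts} for the term~$\Tr k^\sharp z$. The result is
\begin{equation} \label{identity}
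\begin{split}
\log v(t_+) - \im \Phi &= \int \im \Tr \Big( h_+ (ww^*+q_+^2) - h_- (w^*w+q_-^2) \Big)\, dt \\
&\quad + \int \im \Tr \Big( (X^\sharp-X^*)\, \NN - w^* r - r^\sharp w \Big)\, dt .
\end{split}
\end{equation}

{\em Estimates.} We use units where~$|m|=1$ and set~$\vartheta = |\im m|$. By~\eqref{imb},
\begin{equation} \label{imh}
\im h_\pm = \mp \Gamma - \vartheta b', \qquad \Gamma = \frac{\vartheta \re m}{\re \omega(d)}, \qquad
c \vartheta G \leq \Gamma \leq C \vartheta G .
\end{equation}
Thus~$\Gamma$ contributes at most~$-c \vartheta \D$ to the first line of~\eqref{identity}, where
\[ \D = \tn{G^{\frac12} w}_2^2 + \tn{w G^{\frac12}}_2^2 + \tn{G^{\frac12} q_+}_2^2 + \tn{G^{\frac12} q_-}_2^2 < \infty . \]
The key point is that~$\D$ also controls fourth powers. Indeed, \eqref{pauli} and~$G \leq 1$ give
\[ \tn{G^{\frac12} z}_4^4 = \tn{G^{\frac12} zz^* G^{\frac12}}_2^2 \leq \tn{G^{\frac12} q_+ G^{\frac12}}_2^2 \leq \D, \]
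and likewise~$\tn{z G^{1/2}}_4^4 \leq \D$ and~$\tn{G^{1/2} q_\pm}_4^4 \leq \D$. With~$\D_1 = \D+\varrho$, it follows that
$\tn{G^{1/2} w}_4$ and~$\tn{w G^{1/2}}_4$ are at most~$C \D_1^{1/4}$.

We now apply H\"older's inequality. With the exponents~$(4,4,2)$, the contribution of~$\vartheta b'$ to the first line
of~\eqref{identity} is at most~$C \vartheta \varrho^{1/4} \D_1^{3/4}$. The two terms involving~$r$ are at
most~$C \varrho^{1/2} \D^{1/2}$. Next,
\[ \tn{G^{\frac12} \NN G^{\frac12}}_{4/3} \leq C \vartheta\, \D^{\frac34} + C \varrho^{\frac14}\, \D^{\frac12} . \]
Here the first summand bounds the terms~$q_+ \Gamma z$ and~$z \Gamma q_-$. Each of the other terms contains one
factor~$k$, $k^\sharp$ or~$b'$ (or an adjoint), together with either an outer factor~$q_\pm$, which we take in the
$2$-norm, or two outer factors~$z$, which we take in the $4$-norm. The remaining factors have norm at most one.
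Since~$\tn{\breve X}_4$ and~$\tn{\breve X^\sharp}_4$ are at most~$\varrho^{1/4}$, we arrive at
\[ \log v(t_+) - \im \Phi \leq -c \vartheta \D_1 + c \vartheta \varrho + C \vartheta\, \varrho^{\frac14} \D_1^{\frac34}
+ C \varrho^{\frac12} \D_1^{\frac12} \leq \frac{C \varrho}{\vartheta}, \]
by Young's inequality.
\end{proof}

\subsection{Passage to Real Mass}
\begin{Lemma} \label{lemmainf}
For fixed~$\varepsilon$ and~$t_\pm$, we have~$f = 1+O(|m|^{-3})$ as~$m \to \infty$ in~$\Sigma$ with~$\im m \leq 0$.
\end{Lemma}
\begin{proof}
As long as~$Y_-$ is invertible, $Z=Y_+Y_-^{-1}$ satisfies
\[ \LL Z = k - Z k^\sharp Z, \qquad \partial_t \log \det Y_- = -i \Tr (k^\sharp Z) . \]
By the second equation, $Y_-$ stays invertible while~$\|Z\|_2$ stays bounded. For~$y=Z-X$, the sign of~$\Gamma$ gives
\[ \partial_t \|y\|_2 \leq 2 \|b\|\, \|y\|_2 + \|r\|_2 + \|k^\sharp\| \big( \|X\|_2+\|y\|_2 \big)^2, \qquad y(t_-)=0 . \]
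By Proposition~\ref{prppol}~(c), for large~$|m|$ the solution exists up to~$t_+$, and~$\|y\|_2 = O(|m|^{-3/2})$.
Now~\eqref{parts} yields
$\log f = i \int \Tr ( X^\sharp Z k^\sharp Z + r^\sharp y )\, dt = O(|m|^{-3})$.
\end{proof}

With~$m_s = M+s e^{-2\pi i/5}$, we set
\[ \delta = \int_0^\infty |m_s|\, \varrho(m_s)\, \sqrt{s}\; ds . \]
By Proposition~\ref{prppol}~(a), (b) and dominated convergence,
\begin{equation} \label{deltaes}
\delta \leq C K M^{-\frac32}, \qquad \text{and} \qquad \sup\nolimits_\varepsilon \delta \to 0
\quad \text{if~$t_- \to \infty$ or~$t_+ \to -\infty$.}
\end{equation}

\begin{Prp} \label{prptrace}
With a universal constant~$C$,
\[ \int_M^\infty (m-M)^{\frac32} \log \frac{1}{|f(m)|}\, dm \leq C \delta . \]
If~$\delta \leq 1$, then also~$\int_J |1-f|^2\, dm \leq C_J\, \delta$ for every compact~$J \subset (M, \infty)$.
\end{Prp}
\begin{proof}
We regard~$f$ as a function of~$x = (m-M)^{5/2}$. It is then bounded and continuous on the closed lower half plane,
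holomorphic inside, and equal to~$1+O(|x|^{-6/5})$ at infinity. The function~$\ell = \log^+|f|$ on the real axis vanishes
for~$x \geq 0$ by~\eqref{real}, and~$\int \ell \leq C\delta$ by Proposition~\ref{prpupper}. Let
\[ f_0(x) = \exp \Big( \frac{i}{\pi} \int_{-\infty}^0 \frac{\ell(s)}{s-x}\, ds \Big), \qquad f_1 = \frac{f}{f_0} . \]
Since~$\log |f_0|$ is the Poisson integral of~$\ell$, we have~$|f_1| \leq 1$, and~$|f_1|=|f|$ on the positive axis.
Moreover, $\pi y\, (1-f_1(-iy)) \to \int \ell$ as~$y \to \infty$. The functions~$-\log|f_1|$ and~$1-\re f_1$ are
non-negative and superharmonic, so they dominate the Poisson integrals of their values on the positive axis.
Evaluating at~$-iy$, multiplying by~$\pi y$ and letting~$y \to \infty$, we obtain
\[ \int_0^\infty \log \frac{1}{|f|}\, dx \leq \int \ell, \qquad \int_0^\infty (1-\re f_1)\, dx \leq \int \ell . \]
The first inequality is the first claim. The second claim follows because~$|1-f_1|^2 \leq 2 (1-\re f_1)$
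and~$|1-f_0| \leq C_J \delta$ on~$J$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmmain} and~\ref{thmrad}]
For real~$m$ we have~$U_{+-}^* U_{+-} = 1-U_{--}^* U_{--}$ and~$U_{-+} U_{-+}^* = 1-U_{--} U_{--}^*$, and~$U_{--}$ is
Fredholm of index zero. Hence~$U_{+-}$ and~$U_{-+}$ have the same singular values. By~\eqref{real}, their squared norm is
at most~$2 \log (1/|f|)$. On the other hand, $\hat U_{+-}$ and~$\hat U_{-+}$ agree up to unitary factors with
$(1-\Pi_m(t_+))\, \Pi_m(t_-)$ and~$\Pi_m(t_+)\, (1-\Pi_m(t_-))$. Therefore, for compact~$J \subset (M, \infty)$,
\begin{equation} \label{cauchy}
\int_J \|\Pi_m(t_+)-\Pi_m(t_-)\|^2\, dm \leq C_J \Big( \delta + \sup_{m \in J} \|U-\hat U\|^2 \Big) .
\end{equation}
By~\eqref{compare} and~\eqref{deltaes}, the family~$\Pi_m(t)$ is Cauchy in measure as~$t \to \pm\infty$.
Thus the asymptotic vacua exist.

We now choose sequences~$t_\pm \to \pm\infty$ and~$\varepsilon \to 0$ along which~$\Pi_m(t_\pm)$ converge
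and~$\|U-\hat U\| \to 0$ for almost every~$m$. The squared singular values of~$U_{+-}$ then converge to the~$n_j$.
Fatou's lemma, \eqref{real}, Proposition~\ref{prptrace} and~\eqref{deltaes} bound the left side of~\eqref{main}
by~$C K M^{-4}$.
\end{proof} \noindent
The same limit shows that for almost every~$m$,
\begin{equation} \label{both}
\text{the squared singular values of } \Pout_m (1-\Pin_m) \text{ are also the } n_j .
\end{equation}

\subsection{Exceptional Masses}
\begin{proof}[Proof of Theorem~\ref{thmsharp}]
We drive a Rabi oscillation between two zero modes. Loss and Yau~\cite{LY} observed that for a unit spinor~$\varphi_0$,
\[ \varphi = \frac{(1+i \vec\sigma \vec x)\, \varphi_0}{\pi \jb{\vec x}^3}, \qquad
\vec n = \frac{\varphi^\dagger \vec\sigma \varphi}{|\varphi|^2}, \qquad \vec A_0 = -\frac{3\, \vec n}{\jb{\vec x}^2} \]
satisfy~$\|\varphi\|=1$, $\vec\sigma \vec n\, \varphi = \varphi$ and~$\vec\sigma (-i\vec\nabla+\vec A_0)\, \varphi = 0$. The magnetic field
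tends to zero at infinity, and after a dilation it is bounded by~$1/2$. We add to~$\vec A_0$ the pulse
\[ \alpha(t)\, \eta \big( |\vec x|/L \big)\, \vec n(\vec x), \qquad \alpha(t) = T^{-1} \beta(t/T) \cos (2mt), \]
where~$0 \leq \beta \in C^\infty_0((0,1))$ and~$\int \beta = \pi$. Without the factor~$\eta$, the span of~$(\varphi,0)$
and~$(0,\varphi)$ would be invariant, with Hamiltonian~$m \sigma^3 + \alpha(t)\, \sigma^1$. In the interaction picture and
in the time variable~$t/T$, this Hamiltonian is bounded and converges weakly to~$\frac12 \beta \sigma^1$ as~$T \to \infty$.
So the evolution across the pulse converges to~$-i\sigma^1$, and the two states are exchanged. By Duhamel's formula,
the factor~$\eta$ causes an error of at most~$\pi \|(1-\eta) \varphi\|$. Fixing~$L$ large, we obtain a
transition probability greater than~$3/4$ for all large~$T$. The field of the pulse and its time derivatives
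are~$O(1/T)$ and supported in a set of volume~$O(T)$. Hence the integral in~\eqref{simple} is~$O(1/T)$.

For~(a), fix~$n$, choose~$T$ large, and add up~$2n$ spatial translates of this potential. As their distances tend
to infinity, the translates of~$(\varphi,0)$ and~$(0,\varphi)$ become orthonormal approximate eigenvectors for
the eigenvalues~$\pm m$. By Duhamel's formula, each of them evolves in the limit as if the other translates were absent.
Hence~$N(m) \geq n$.

For~(b), let~$(m_j)$ be a sequence in which every positive rational occurs infinitely often. On disjoint time intervals
tending to~$+\infty$, we add to~$\vec A_0$ one pulse tuned to each~$m_j$, so long that it contributes at most~$2^{-j}$ to
the integral and to the norms in the definition of admissibility. By continuity, $\Pi_m(t)$ changes by more than~$1/2$
across the $j$-th pulse for all~$m$ in an open neighborhood of~$m_j$. The masses which lie in infinitely many of these
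neighborhoods form a dense $G_\delta$-set.
\end{proof}

\section{The Mass Oscillation Property}
\subsection{Reduction to Propagation in Proper Time}
For a family~$\psi$ we set~$\hat\psi(t,\tau) = \int e^{im\tau} \psi_m(t)\, dm$. The variable~$\tau$ is the proper time
of Fock and Schwinger. Let~$\Theta$ be the projection in~$L^2(\R, dm; \K \oplus \K)$ which multiplies~$\hat\psi$ by the
characteristic function of~$\tau>0$.

\begin{Prp} \label{prpprop}
Let~$(\psi_m)$ be a square integrable family of solutions, supported in a compact set~$J \subset (M,\infty)$,
with~$\Pout_m \psi_m = 0$. Then~$\|(1-\Theta)\, \psi(t)\| \to 0$ as~$t \to \infty$.
\end{Prp}

\begin{proof}[Proof of Theorem~\ref{thmmop}, assuming Proposition~\ref{prpprop}]
The Dirac equation yields the conservation law
$\partial_t \langle \hat\psi, \hat\phi \rangle = -\partial_\tau \langle \hat\psi, \gamma^0 \hat\phi \rangle$ for the spatial
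$L^2$-products. Since~$\hat\psi(t,0) = \p\psi(t)$, integration over~$\tau>0$ and Plancherel's theorem give
\[ \int_{t_-}^{t_+} \!\!\int_{\R^3} \overline{\p\psi}\: \p\phi\; d^3x\, dt
= 2\pi\, \big\langle \psi(t), \Theta\, \phi(t) \big\rangle \Big|_{t=t_-}^{t=t_+} . \]
Charge conjugation and time reversal preserve our assumptions. Both are antilinear, so both reverse~$\tau$.
The first reverses the sign of the energy, and the second preserves it. Applying Proposition~\ref{prpprop} to the four
resulting fields, we see that~$\Theta$ acts on solutions like~$1-\Pout_m$ as~$t \to \infty$ and like~$\Pin_m$
as~$t \to -\infty$. This gives the formula for~$\Sig_m$. A difference of two projections has norm at most one.
\end{proof}

\subsection{Decay for Complex Mass}
We return to the setting of Section~\ref{secamp}. Let~$\mathcal{T} \subset \Sigma$ be a closed triangle in the lower
half plane with base~$[m_1,m_2]$ and base angles~$\pi/4$, where~$M<m_1$ and~$J \subset (m_1,m_2)$.

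\begin{Lemma} \label{lemmadamp}
Outside any neighborhood of~$\{m_1, m_2\}$, the function~$R$ is bounded on~$\mathcal{T}$, uniformly in~$t_\pm$
and~$\varepsilon$. If~$t_-$ is fixed and sufficiently large, then~$R(m)\, u_0 \to 0$ as~$t_+ \to \infty$ for
all~$u_0 \in \K$ and all~$m$ in the interior of~$\mathcal{T}$, uniformly in~$\varepsilon$.
\end{Lemma}
\begin{proof}
For the first claim we apply the maximum principle to
\[ R(m)\, \exp \Big( -\frac{C'}{m-m_1} - \frac{C'}{m_2-m} \Big), \]
which for large~$C'$ has norm at most one on the boundary, by Proposition~\ref{prpupper}. By Vitali's theorem it suffices
to prove the second claim on a small closed disc in the interior. On this disc~$\Gamma \geq cG$.
Let~$\epsilon_0$ be a bound for~$\|\breve X\|$, $\|\breve X^\sharp\|$, $\|\breve b'\|$ and~$\varrho$ on~$[t_-, \infty)$.
By Proposition~\ref{prppol}~(b), it is as small as we like, while~$\|\breve k\| \leq C$.

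We look for solutions of the form~$(u, Zu)$ with~$Z(t_+)=0$. This leads to
\[ i \dot u = (h_+ + kZ)\, u, \qquad i \dot Z = h_- Z - Z h_+ + k^\sharp - ZkZ . \]
By~\eqref{Ladj}, the operator~$y = Z+X^\sharp$ satisfies~$i \dot y = h_- y - y h_+ - r^\sharp - ZkZ$.
Put~$D = \|G^{1/2} y\|_2^2 + \|y G^{1/2}\|_2^2$. We expand~$\Tr y^* ZkZ$ by inserting~$Z = y-X^\sharp$. The terms with two,
one and no factors~$X^\sharp$ are bounded by~$C \sqrt{\rho D}$, $C \epsilon_0 D$ and~$C \|y\| D$, respectively. Hence
\[ -\tfrac12\, \partial_t \|y\|_2^2 \leq -\big( c - C\epsilon_0 - C\|y\|_2 \big) D + C \sqrt{\rho D} . \]
By a continuity argument, $y$ exists down to~$t_-$, and~$\|y\|_2^2 + \int D\, dt \leq C \epsilon_0$.
If~$u(t_-)=u_0$, then~$R u_0 = f\, u(t_+)$, and~$f$ is uniformly bounded on the disc. Similarly,
\[ \tfrac12\, \partial_t \|u\|^2 \leq -c\, \|G^{\frac12} u\|^2 + C D\, \|u\|^2 . \]
Therefore~$\|u(t')\| \leq 2 \|u(t)\|$ for~$t \leq t'$, and
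\begin{equation} \label{smooth}
\int_{t_-}^{t_+} \|G^{\frac12} u\|^2\, dt \leq C \|u_0\|^2 .
\end{equation}

It remains to exclude that~$u$ escapes to high energy, where the damping is weak. The operator
$P_\Lambda = 1-\eta(d/\Lambda)$ commutes with~$\omega(d)$. By Duhamel's formula, \eqref{order0} and the bound on~$dX$, the norms
of~$\partial_t P_\Lambda$, $P_\Lambda b$ and~$P_\Lambda k$ are~$O(\Lambda^{-1} \log \Lambda)$. Since~$Z$ is bounded and~$\Gamma \geq 0$,
\[ \|P_\Lambda(t)\, u(t)\| \leq \|P_\Lambda(t_-)\, u_0\| + C\, (t-t_-)\, \frac{\log \Lambda}{\Lambda}\, \|u_0\| . \]
For~$\Lambda = \Lambda(t) := t \log t\, \log\log t$, the right side tends to zero as~$t \to \infty$.
Suppose that~$\|u(t_+)\| \geq a>0$. Then~$\|u(t)\| \geq a/2$ for all~$t$, and so~$\|G^{1/2} u(t)\|^2 \geq c a^2/\Lambda(t)$
beyond a time which does not depend on~$t_+$ and~$\varepsilon$. As~$\int^\infty dt/\Lambda(t) = \infty$,
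this contradicts~\eqref{smooth} for large~$t_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpprop}]
For given~$t_\pm$ we choose~$\varepsilon$ so small that~$\sup_J \|U-\hat U\| \to 0$ as~$t_- \to \infty$; this is possible
by~\eqref{compare}. We write~$\approx$ for equality up to an error in~$L^2(dm)$ which tends to zero as~$t_- \to \infty$,
uniformly in~$t_+$. Let~$W\psi = (\Psi_+, \Psi_-)$. By assumption~$\Psi_-(t_\pm) \approx 0$, and therefore
$\Psi_+(t_-) \approx U_{++}^* \Psi_+(t_+)$. Using~$\|R\| \leq 1$, \eqref{real} and Proposition~\ref{prptrace}, we find
$R\, \Psi_+(t_-) \approx f\, \Psi_+(t_+) \approx \Psi_+(t_+)$. Thus
\begin{equation} \label{approx}
\psi(t_+) \approx W(t_+)^{-1} \begin{pmatrix} R\, \Psi_+(t_-) \\ 0 \end{pmatrix} .
\end{equation}

It suffices to show that for fixed large~$t_-$, the operator~$1-\Theta$ applied to the right side of~\eqref{approx}
tends to zero as~$t_+ \to \infty$. By density and~$\|R\| \leq 1$, we may replace~$\Psi_+(t_-)$ by~$g(m)\, u_0$
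with~$g \in C^\infty_0((m_1,m_2))$. We extend~$g$ to a smooth function on~$\mathcal{T}$ which vanishes near the two
slanted sides. The function~$\Xi = W(t_+)^{-1} (R u_0, 0)$ is holomorphic, so that by Stokes' theorem
\[ \Big\| \int e^{im\tau} g\, \Xi\; dm \Big\| \leq 2 \iint_{\mathcal{T}} e^{-|\tau| |\im m|}\; |\bar\partial g|\; \|\Xi\|
\qquad \text{for~$\tau<0$.} \]
The $L^2$-norm of the right side over~$\tau<0$ is at most
$C \iint_{\mathcal{T}} |\im m|^{-1/2} |\bar\partial g|\, \|\Xi\|$. This tends to zero by Lemma~\ref{lemmadamp} and
dominated convergence.
\end{proof}

\section{The Fermionic Projector State}
In this section the mass is fixed, and we omit the index~$m$.

\subsection{Proof of Unitary Equivalence}
We prove Theorem~\ref{thmstate}. Let~$m$ be such that~$\wp(m)>0$ and~\eqref{both} holds. Then
\[ 1-\Sig^2 = (\Pin-\Pout)^2 = \Pin (1-\Pout)\, \Pin + (1-\Pin)\, \Pout (1-\Pin) \]
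has the non-zero~$n_j$, each taken twice, as its non-zero eigenvalues. They are summable and less than one. This gives~(a).

The operator~$\Sig^2$ commutes with~$\Pin$, and the anticommutator of~$\Sig$ with~$1-2\Pin$ equals~$2\Sig^2$.
Hence the anticommutator of~$\sgn \Sig = 1-2\PFP$ with~$1-2\Pin$ equals~$2|\Sig|$, and
\begin{equation} \label{mid}
(\PFP-\Pin)^2 = \tfrac12 \big( 1-|\Sig| \big) \leq (\Pin-\Pout)^2 .
\end{equation}
So the three projections differ by Hilbert--Schmidt operators. By the theorem of Shale and Stinespring~\cite{SS},
this is the condition for~(b).

For~(c), we may assume that~$T = \Pi-\PFP$ is Hilbert--Schmidt. By the parallelogram law, the sum in question equals
$2\, \|T - \frac12 (1-|\Sig|) \sgn \Sig\|_2^2$ up to a constant. The relation~$\Pi^2=\Pi$ says that the anticommutator
of~$T$ with~$\sgn \Sig$ is~$2T^2$. Thus the sum equals~$2 \Tr (|\Sig|\, T^2)$ up to a constant, which is minimal only for~$T=0$. \qed

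\subsection{Proof of the Hadamard Form}
We now assume~\eqref{decay}. The idea is that such a field changes the energy of a particle only logarithmically in
time, whereas the projections~$\Pi(t)$ converge at a polynomial rate.

Since all derivatives of~$\vec B$ are bounded, $\|H(t)^n \psi\|$ is equivalent to the gauge covariant Sobolev norm
of order~$n$, uniformly in~$t$. For a solution~$\psi$, differentiating~$H^n$ therefore gives
\begin{equation} \label{sob}
\big| \partial_t \|H^n \psi\| \big| \leq C_n\, \|\vec E(t)\|_{C^{n-1}}\, \|H^{n-1} \psi\| .
\end{equation}
By~\eqref{decay} and induction, the norms~$\|H^n\psi\|$ at the times~$0$ and~$T \geq 2$ differ at most by a
factor~$C_n (\log T)^n$. We call a self-adjoint operator~$T_0$ {\em smoothing} if~$H^n T_0$ is bounded for all~$n$.
By interpolation~$H^n T_0 H^n$ is then bounded as well, so that~$T_0$ has a smooth kernel by elliptic regularity.
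Thus projections which differ by a smoothing operator define Hadamard states simultaneously.
The next lemma is a variant of the frequency mixing estimates in~\cite[Section~5.1]{FMR}.

\begin{Lemma} \label{lemmasmooth}
Assume that all derivatives of~$F$ are bounded and that~$\vec E$ vanishes outside a bounded time interval.
Then~$\Pin-\Pout$ is smoothing. At times in this interval, the norm of~$H^n (\Pin-\Pout)$ is bounded in terms
of~$n$, $m$, the length of the interval and the bounds on~$F$.
\end{Lemma}
\begin{proof}
Let~$S$ be the evolution across a larger interval, and let~$H_-$ and~$H_+$ be the initial and final Hamiltonians.
For small~$s$, the operator~$S(s) = e^{isH_+} S\, e^{-isH_-}$ is the evolution for the potential translated in time by~$s$.
By the Dyson series it is smooth in norm, and by the group property its derivatives are bounded on~$\R$.
The function~$\chi_{(\Lambda, \infty)}(H_+)\, S(s)\, \chi_{(-\infty,0)}(H_-)$ contains only frequencies larger than~$\Lambda$,
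so its norm is~$O(\Lambda^{-n})$ for all~$n$. The same holds with the signs reversed. Since
$\Pin-\Pout = (1-\Pout)\, \Pin - \Pout (1-\Pin)$, this proves the claim at the final time, and~\eqref{sob} gives it at
the other times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhad}]
Let~$\varsigma$ be smooth and non-decreasing, with~$\varsigma(t)=t$ for~$t \leq 1$ and~$\varsigma$ constant for~$t \geq 2$.
For an integer~$T \geq 2$, consider the potential~$\vec A(T+\varsigma(t-T))$. It agrees with~$\vec A$ for~$t \leq T+1$ and is
static for~$t \geq T+2$. Let~$P_T$ be its outgoing projection, regarded as a projection on the solution space
of~$\vec A$. In the static region it describes a ground state. Its two-point function has frequencies of one sign only
and thus satisfies the microlocal spectrum condition. This condition is equivalent to the Hadamard form, and it
propagates from a neighborhood of a Cauchy surface to the whole space-time~\cite{SV}. Hence each~$P_T$ defines a
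Hadamard state.

We make the potentials for~$T$ and~$T+1$ static also for~$t \leq T-1$, by one and the same reparametrization which
leaves~$t \geq T$ unchanged. They then have the same incoming projection. By Lemma~\ref{lemmasmooth},
the operator~$H^n (P_{T+1}-P_T)$ at time~$T$ is bounded uniformly in~$T$. Transporting to time zero and summing, we obtain
\begin{equation} \label{big}
\|H(0)^n (P_{2T}-P_T)\| \leq C_n\, T\, (\log T)^n .
\end{equation}

On the other hand, $\|P_T-\Pi(T)\| \leq C/T$, because~$\|\mathsf{k}_0[\E]\| \leq C \|\vec E(t)\|_\infty$.
By Proposition~\ref{prppol}~(d), the right side of~\eqref{cauchy} with~$t_-=T$ and~$t_+=2T$ is~$O(1/T)$ as~$\varepsilon \to 0$.
Multiplying by~$\sqrt T$ and summing over~$T=2^j$, we conclude that for almost every~$m$,
\begin{equation} \label{small}
\|P_{2T}-P_T\| \leq C(m)\, T^{-\frac14} \qquad \text{for~$T=2^j$,}
\end{equation}
and that~$P_T \to \Pout$ along this sequence. The spectral theorem gives
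$\|H^l T_0\| \leq \|H^n T_0\|^{l/n} \|T_0\|^{1-l/n}$. With~$n = 10\, l$, the estimates~\eqref{big} and~\eqref{small} show that
$\|H(0)^l (P_{2T}-P_T)\|$ is summable over~$T=2^j$. Hence~$\Pout-P_2$ is smoothing, and~$\Pout$ defines a Hadamard state.

In the same way, $\Pin$ differs by a smoothing operator from the incoming projection of a potential which is made static
in the past. Applying Lemma~\ref{lemmasmooth} to the potential made static at both ends, we see that~$\Pin-\Pout$ is smoothing.
By~\eqref{mid}, $\|(\PFP-\Pin) H^n \psi\| \leq \|(\Pin-\Pout) H^n \psi\|$. So~$\PFP-\Pin$ is smoothing as well.
\end{proof}

\appendix
\section{Estimates of Operator Integrals} \label{app}
\begin{proof}[Proof of Lemma~\ref{lemmaint}]
Since~$d^2 = (-i\vec\nabla+\vec A)^2 + \vec\sigma \vec B$, the diamagnetic inequality bounds the kernel of~$e^{-sd^2}$
by~$e^{s \|\vec B\|_\infty}$ times the free heat kernel. For~$L \geq 1$ we take~$s = \nu^{-2/3} L^{-2}$, so
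that~$s \|\vec B\|_\infty \leq 1$ and~$sL^2 \leq 1$. This gives the case~$p=2$ of
\begin{equation} \label{weyl}
\| f\, \chi_{[0,L]}(|d|) \|_p \leq C\, (\nu L^3)^{\frac1p}\, \|f\|_p, \qquad 2 \leq p \leq \infty .
\end{equation}
The case~$p=\infty$ is trivial, and the others follow by interpolation.

Let~$1 = \sum_{j \geq 0} \varphi_j$ be a partition of unity with~$\jb{\lambda} \sim 2^j$ on the support of~$\varphi_j$,
and let~$\tilde\varphi_j$ be slightly larger cutoffs. Fourier inversion on each dyadic box gives
\begin{equation} \label{expand}
\phi = \sum_{j_0, \ldots, j_n} \int c_j(s) \prod_{i=0}^n \tilde\varphi_{j_i}(\lambda_i)\, e^{i s_i \lambda_i/2^{j_i}}\; d^{n+1}s,
\qquad \|c_j(s)\|_\W \leq \frac{C\, L_1^a L_2^b}{\jb{s}^{5}},
\end{equation}
where now~$L_1 \geq L_2$ are the two largest of the numbers~$2^{j_i}$. Of the two cutoffs next to any of the functions,
at least one restricts~$|d|$ to values at most~$C L_2$. By~\eqref{weyl} and H\"older's inequality, the claim holds with
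\[ \mu = C \sum_j L_2^{3/p} \int |c_j(s)|\; d^{n+1}s, \]
where~$|c_j(s)|$ is the total variation measure. The sum of the norms converges because~$a<0$ and~$a+b+3/p<0$.

If~$\phi \in S^{-1}$, the piece~$(j_0,j_1)$ of~$\phi[f]$ has norm at most~$C\, 2^{-\max(j_0,j_1)} \|f\|_\infty$.
Summing over~$2^{j_0} \gtrsim \Lambda$ gives the second bound in~\eqref{order0}. With the weights~$\jb{d}^{1/2}$,
the piece has norm at most~$C\, 2^{-|j_0-j_1|/2} \|f\|_\infty$. The supports of the cutoffs have bounded overlap,
so Schur's test gives the first bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmadiff}]
For~$g \in C^\infty_0(\R)$, the formula for~$\partial_t\, g(d)$ follows from Duhamel's formula for~$e^{isd}$.
The same formula shows that the time derivative of each factor in~\eqref{expand} has norm at
most~$C\, 2^{-j_i} \jb{s} \|\vec E\|_\infty$. Hence the dyadic expansions may be differentiated term by term. This proves
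both differentiation formulas, with
\[ \phi'(\lambda_0, \lambda_1, \lambda_2) = \frac{\phi(\lambda_0, \lambda_2) - \phi(\lambda_1, \lambda_2)}{\lambda_0-\lambda_1} \]
and with~$\phi''$ the divided difference in the second variable.

Let~$\ell_+$ and~$\ell_-$ be the larger and the smaller of~$\jb{\lambda_0}$ and~$\jb{\lambda_1}$.
If~$|\lambda_0-\lambda_1| \geq \ell_+/2$, we estimate the quotient directly. Otherwise we write it as the mean of
the derivative over the segment from~$\lambda_0$ to~$\lambda_1$, on which~$\jb{\lambda} \sim \ell_+$. In both cases~$\phi'$ satisfies
symbol estimates with the weight
\[ \ell_+^{-1} \max \big( \ell_-, \jb{\lambda_2} \big)^a \leq L_1^{-1} L_2^a, \]
where we used~$a \leq -1$. The same argument applies to~$\phi''$ and to the symbol in~(a). The symbol of a product has the
weight~$\max(\jb{\lambda_0}, \jb{\lambda_1})^{-1} \max(\jb{\lambda_1}, \jb{\lambda_2})^a$, or the same with the exponents
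exchanged. One of the two maxima equals~$L_1$ and the other is at least~$L_2$, so this weight is again at most~$L_1^{-1} L_2^a$.
\end{proof}

\end{document}
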